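# Dilogarithm identities for flat surfaces, Bowditch representations and fibered 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Tan proved a dilogarithm identity for the simple closed geodesics of a hyperbolic one-holed torus. We extend it in three directions. It is the flat-torus case of an identity valid for every flat cone metric and every hyperbolic metric on a surface of any genus with cusps or boundary. It has a complex form valid for all $\mathrm{SL}_2(\mathbb C)$ representations satisfying Bowditch's conditions, including cone tori of every angle. Its analogue for a hyperbolic mapping torus, closed or cusped, computes the hyperbolic volume.

## 1. Introduction

Write $L(z)=\mathrm{Li}_2(z)+\frac12\log|z|\log(1-z)$, $z\le1$, for the Rogers dilogarithm. Write $D(z)=\operatorname{Im}\mathrm{Li}_2(z)+\log|z|\arg(1-z)$ for the Bloch–Wigner function.

### 1.1 Known results

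Take a hyperbolic torus with one geodesic boundary of length $k$, or one cusp ($k=0$). Put $t=e^{-k/2}$, and put $q=e^{-\ell_\gamma}$ for each interior simple closed geodesic $\gamma$. Hu and Tan [HT] proved
$$\sum_\gamma\Big[L\Big(\frac{q(1+t)^2}{(1+tq)(t+q)}\Big)+2L\Big(\frac{1+tq}{1+t}\Big)-2L\Big(\frac{1-q}{1+t}\Big)\Big]=\frac{\pi^2}2.\tag{1}$$
They derived this from the Luo–Tan identity [LT], whose summands were later studied by Doan, Parlier and Tan [DPT]. These identities, like Bridgeman's [Br1] and its applications [Br2, JLTT], concern real hyperbolic surfaces.

More is known for McShane's identity. Bowditch [Bo2] and Tan–Wong–Zhang [TWZ] extended it to complex representations. Bowditch [Bo1] and Akiyoshi–Miyachi–Sakuma [AMS] found versions for punctured surface bundles, which compute cusp shapes. Hines [H] found a related product formula for cusped tori. To my knowledge, (1) had not been extended to cone tori, complex representations or 3-manifolds.

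### 1.2 An identity in every genus

Let $S$ be an oriented surface of finite type with $\chi(S)<0$, and let $\Gamma=\pi_1S$. Give $S$ a flat cone metric whose completion is a closed surface, with one point added for each puncture. Let $\Sigma$ be the set of punctures and cone points. Cone points other than punctures must have angle greater than $2\pi$. The completed universal cover $\hat S$ is then CAT(0). Let $\hat\Sigma\subset\hat S$ be the preimage of $\Sigma$.

A direction $v$ at $p\in\hat\Sigma$ is *regular* if its straight ray never meets $\hat\Sigma$ again. Such a ray has an endpoint $\xi_p(v)$ at infinity. All but countably many directions are regular. For any $v$, let $\xi_p^+(v)$ and $\xi^-_p(v)$ be the limits of $\xi_p$ from the counterclockwise and clockwise sides.

A *saddle connection* is a straight segment meeting $\hat\Sigma$ exactly in its endpoints, or the projection of such a segment. Suppose $s$ joins $p$ to $p'$, with outgoing directions $v$ at $p$ and $\bar v$ at $p'$. Put
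$$\begin{aligned}a&=\xi_p^-(v+\pi)=\xi_{p'}^-(\bar v),& c&=\xi_p^+(v)=\xi_{p'}^+(\bar v-\pi),\\ b&=\xi_p^+(v-\pi)=\xi_{p'}^+(\bar v),& d&=\xi_p^-(v)=\xi_{p'}^-(\bar v+\pi).\end{aligned}$$
Thus the straight line infinitesimally to the left of $s$ runs from $a$ to $c$, and the one to the right runs from $b$ to $d$.

**Theorem A.** *Suppose every point of $\Sigma$ is a puncture. Let $X$ be any finite-area hyperbolic structure on $S$ in which each puncture is a cusp or is opened to a geodesic boundary. Identify each $p\in\hat\Sigma$, equivariantly, with a fixed point in $\partial\mathbb H^2$ of its stabilizer. For each saddle connection, normalize so that $p=0$ and $p'=\infty$. Then*
$$\sum_s\big[L(a/c)+L(b/d)-L(a/d)-L(b/c)\big]=\frac{\pi^2}{2}\,|\chi(S)|,$$
*where $s$ runs over the unoriented saddle connections of $S$.*

No relation between the two metrics is assumed. For a flat torus with one puncture, the theorem reads
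$$\sum_\gamma\big[2L(q)-L(-tq)-L(-q/t)\big]=\frac{\pi^2}2,\tag{2}$$
and this agrees with (1) term by term (§2.4).

### 1.3 Complex representations

Let $S$ be the once-punctured torus. Let $\rho:\Gamma\to\mathrm{SL}_2(\mathbb C)$ be irreducible, with commutator trace $-t-t^{-1}$, where now $t\in\mathbb C^*$. Let $x_\gamma$ be the trace of an essential simple closed curve $\gamma$. *Bowditch's conditions* say that no $x_\gamma$ lies in $[-2,2]$, and that $|x_\gamma|\le2$ for only finitely many $\gamma$. They do not require $\rho$ to be discrete.

Write $x_\gamma=\lambda_\gamma+\lambda_\gamma^{-1}$ with $|\lambda_\gamma|>1$, and put $q_\gamma=\lambda_\gamma^{-2}$. The numbers $1+t^{\pm1}q_\gamma$ are nonzero (§3.1). Choose logarithms $g^\pm_\gamma$ of them, principal for all but finitely many $\gamma$. With $i(\cdot,\cdot)$ the geometric intersection number, define
$$w_\gamma=g_\gamma^++g_\gamma^--2\log(1-q_\gamma),\qquad \ell_\alpha=\sum_\gamma i(\alpha,\gamma)\,w_\gamma,\qquad \nu=\sum_\gamma(g_\gamma^+-g_\gamma^-).$$
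The values $\log(1-q_\gamma)$ and $\mathrm{Li}_2(q_\gamma)$ are principal. As in [Z], the function
$$F(g)=-\int_0^g\frac{s\,ds}{1-e^{-s}}$$
is a branch of $\mathrm{Li}_2(1-e^g)$, well defined modulo $4\pi^2$. We interpret $\mathrm{Li}_2(-t^{\pm1}q_\gamma)$ as $F(g_\gamma^\pm)$.

**Theorem B.** *If $\rho$ satisfies Bowditch's conditions, then the following hold, with all series absolutely convergent.*

*(i) $e^{-\ell_\gamma}=q_\gamma$ for every $\gamma$, and $e^\nu=t$.*

*(ii)*
$$\sum_\gamma\Big[2\,\mathrm{Li}_2(q_\gamma)-\mathrm{Li}_2(-tq_\gamma)-\mathrm{Li}_2(-q_\gamma/t)+\tfrac12\ell_\gamma w_\gamma\Big]\equiv\frac{\pi^2+\nu^2}{2}\pmod{4\pi^2}.$$

Part (i) selects compatible branches for all the complex lengths. The equality $e^\nu=t$ is the identity of [TWZ]. For real cusped tori, summing the formula for $\ell_\alpha$ over a Farey triple gives Hines's identity. Part (ii) is the complex form of (2).

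**Corollary.** *For a hyperbolic torus with one cone point of any angle $\theta\in(0,2\pi)$,*
$$\sum_\gamma\Big[2\,\mathrm{Li}_2(e^{-\ell_\gamma})-2\operatorname{Re}\mathrm{Li}_2(-e^{-\ell_\gamma+i\theta/2})+\frac{\ell_\gamma}2\log\frac{\cosh\ell_\gamma+\cos(\theta/2)}{\cosh\ell_\gamma-1}\Big]=\frac{4\pi^2-\theta^2}{8}.$$

### 1.4 Volumes

Let $\varphi$ be an orientation-preserving pseudo-Anosov map of a closed or punctured surface $S$. Give $S$ the flat metric in which the invariant foliations are horizontal and vertical. By Thurston's theorem, the mapping torus is a hyperbolic manifold $M=\mathbb H^3/G$, with $\Gamma\lhd G$.

We use the following theorem of Cannon–Thurston [CT] and, in the punctured case, Bowditch [Bo3].

> **(CT)** The orbit map $\Gamma\to\mathbb H^3$ extends continuously to a $G$-equivariant map $f:\partial\Gamma\to\mathbb{CP}^1$. We have $f^{-1}(f(\xi))=\{\xi\}$ unless $\xi$ is the end of a horizontal or vertical ray, or a peripheral fixed point. The ends of all vertical rays from a given $p\in\hat\Sigma$ have a common image, denoted $f(p)$. At a puncture, $f(p)$ is the parabolic fixed point.

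Apply $f$ to the six points attached to $s$, and omit $f$ from the notation. With $V$ the signed volume of an ideal tetrahedron, put
$$\mathcal O(s)=V(p,p',a,c)+V(p,p',c,b)+V(p,p',b,d)+V(p,p',d,a).$$
This is the signed volume of an ideal octahedron. When $p=0$ and $p'=\infty$, it equals $D(a/c)+D(b/d)-D(a/d)-D(b/c)$, up to a universal sign.

**Theorem C.** *Summing over the $\langle\varphi\rangle$-orbits of unoriented saddle connections of positive slope,*
$$\operatorname{Vol}(M)=\Big|\sum_s\mathcal O(s)\Big|,$$
*and the series converges absolutely. In particular, for a once-punctured torus bundle,*
$$\operatorname{Vol}(M)=2\,\Big|\sum_\gamma\big[D(e^{-\ell_\gamma})-D(-e^{-\ell_\gamma})\big]\Big|.\tag{3}$$
*Here $\gamma$ runs over the $\langle\varphi\rangle$-orbits of simple closed curves of positive slope on the fiber, and $\ell_\gamma$ is the complex length in $M$.*

Section 2 uses Bridgeman's computation of Liouville measure. Section 3 uses Bowditch's method of telescoping over the Farey tree. The idea in §4 of rotating a foliation and adding up the jumps comes from wall-crossing [GMN].

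## 2. Proof of Theorem A

### 2.1 Chains of saddle connections

Let $\tilde X\subset\mathbb H^2$ be the universal cover of $X$. Fix a triangulation of $S$ by saddle connections. Straightening its lift gives an ideal triangulation of the interior of $\tilde X$.

For $p\in\hat\Sigma$, let $K_p\subset\partial\mathbb H^2$ be the closed arc behind the corresponding boundary geodesic. At a cusp, let $K_p=\{p\}$.

The directions at $p$ form a copy of $\mathbb R$. Two regular rays from $p$ crossing the same infinite strip of triangles are parallel in the developed strip, so they coincide. Hence $\xi_p$ is strictly increasing. It also commutes with the stabilizer of $p$. It therefore has a continuous nondecreasing inverse
$$\delta_p:\partial\mathbb H^2\setminus K_p\to\mathbb R,\qquad \delta_p^{-1}(v)=[\xi_p^-(v),\xi_p^+(v)].$$
A flat geodesic from $p$ towards $y$ crosses no regular ray from $p$, so it starts in direction $\delta_p(y)$.

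Almost every oriented hyperbolic geodesic $g=(x,y)$ meeting $\tilde X$ determines a flat geodesic made of saddle connections, as follows.

- If $\partial X\ne\emptyset$, the limit set has measure zero. So we may assume $x\in K_p$ and $y\in K_{p'}$ with $p\ne p'$. Take the flat geodesic from $p$ to $p'$.
- If $\partial X=\emptyset$, ergodicity shows that almost every $g$ goes arbitrarily far into cusps in both time directions. So in both directions it crosses infinitely many *long fans*: sets of consecutive edges at one vertex spanning a flat angle greater than $\pi$. A flat geodesic meeting the first and last edges of a long fan must pass through its vertex. Joining successive such vertices therefore gives the unique flat geodesic from $x$ to $y$.

Call this flat geodesic the *chain* of $g$, and call its successive vertices $p_i$. Local geodesics in $\hat S$ are geodesics, so:

1. An oriented saddle connection $s=pp'$ occurs in the chain exactly when $\delta_{p'}(x)=\bar v$ and $\delta_p(y)=v$. Equivalently, $x$ is in the arc $ab$ containing $p$, and $y$ is in the arc $cd$ containing $p'$.
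2. A point $p$ is a vertex exactly when $x\in K_p$, or $y\in K_p$, or $|\delta_p(x)-\delta_p(y)|\ge\pi$.

Let $H(s)\subset\tilde X$ be the ideal hexagon with successive vertices $a,p,b,d,p',c$. If $s$ occurs in the chain, then $g$ enters $H(s)$ through a side at $p$ and leaves through a side at $p'$.

Let $A_i$ be the time at which $g$ leaves $H(p_{i-1}p_i)$, and $B_i$ the time at which it enters $H(p_ip_{i+1})$. At the first vertex of a finite chain, let $A_i$ be the time of entry into $\tilde X$. At the last vertex, let $B_i$ be the time of exit.

For an infinite chain, $A_i,B_i\to\pm\infty$ as $i\to\pm\infty$. Indeed, a regular ray cannot cross a whole long fan. So once $p_i$ lies beyond such a fan, all points $\xi^\pm_{p_i}(\cdot)$ lie beyond its first edge.

Telescoping now gives, at almost every time $r$,
$$\mathbf 1_{\tilde X}(g(r))=\sum_i\mathbf 1_{[B_i,A_{i+1}]}(r)+\sum_i\mathbf 1_{[A_i,B_i]}(r),\tag{4}$$
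where $\mathbf 1_{[A,B]}$ means $-\mathbf 1_{[B,A]}$ if $B<A$. Integrate (4), modulo $\Gamma$, against the Liouville measure $2\,dx\,dy\,dr/(x-y)^2$. The left side gives $4\pi^2|\chi(S)|$.

### 2.2 The second sum integrates to zero

Unfold the second sum to a sum over punctures. Put a lift $p$ at $\infty$ in the upper half-plane. By time reversal it suffices to treat $x<y$.

The geodesic $(x,y)$ crosses the vertical line over $u$ at signed distance
$$T(x,y;u)=\tfrac12\log\frac{u-x}{y-u}$$
from its highest point. This function is invariant under the stabilizer of $p$.

Put $u_+(x)=\xi_p^-(\delta_p(x)+\pi)$ and $u_-(y)=\xi_p^+(\delta_p(y)-\pi)$. If the argument lies in $K_p$, use the finite endpoint of $K_p$ instead. By statement 2, $p$ is a vertex exactly when $y\ge u_+(x)$, or equivalently when $x\le u_-(y)$. The two times at $p$ are
$$A=T(x,y;u_+(x)),\qquad B=T(x,y;u_-(y)).$$

For $x<u$, the substitution $y-u=(u-x)\sigma$ gives
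$$\int_u^\infty\frac{T(x,y;u)}{(y-x)^2}\,dy=-\frac1{2(u-x)}\int_0^\infty\frac{\log\sigma}{(1+\sigma)^2}\,d\sigma=0.$$
The corresponding integral of $|T|$ is a constant divided by $u-x$.

Modulo the stabilizer, $x$ ranges over at most two compact intervals. On these, $u_+(x)-x$ is bounded away from zero, by continuity of $\delta_p$. Hence $A$ is absolutely integrable and has integral zero. The same holds for $B$, integrating first in $x$. So the second sum in (4) is absolutely integrable and contributes zero.

### 2.3 The first sum

Consider two geodesics at distance $\varrho>0$. Bridgeman [Br1] computed the measure of the unit vectors between them whose geodesic crosses both in a specified order. It is $4L(\operatorname{sech}^2(\varrho/2))$.

Apply this to the four pairs consisting of a side of $H(s)$ at $p=0$ and a side at $p'=\infty$. The values of $\operatorname{sech}^2(\varrho/2)$ are
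$$\frac ac,\qquad \frac bd,\qquad \frac a{a-d},\qquad \frac b{b-c}.$$
For $z<0$ we have $L(z/(z-1))=-L(z)$. So each orientation of $s$ contributes four times the summand in Theorem A. Dividing by $8$ proves the theorem. ∎

### 2.4 The torus

On a once-punctured flat torus, saddle connections correspond bijectively to simple closed curves $\gamma$. A lift of $s$ borders two flat strips. Their stabilizers have generators $g_1,g_2$ that represent $\gamma$, take $p$ to $p'$, and fix $a,c$ and $b,d$ respectively. With $p=0$ and $p'=\infty$,
$$g_1(z)=a+c-ac/z,\qquad g_2(z)=b+d-bd/z.$$
Hence $a/c=b/d=q$. The peripheral element $g_1g_2^{-1}$ has multiplier $ac/(bd)=e^{\pm k}$. Since $a/d$ and $b/c$ are negative, they are $-tq$ and $-q/t$ in some order. This proves (2).

To compare with (1), let $z_1,z_2,z_3$ be the three arguments there. Then
$$1-z_1=\frac{t(1-q)^2}{(1+tq)(t+q)},\qquad 1-z_2=\frac{t(1-q)}{1+t},\qquad 1-z_3=\frac{t+q}{1+t}.$$
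Put $\{y,z\}=\log|y|\,d\log|z|-\log|z|\,d\log|y|$, so that $2\,dL(z)=\{z,1-z\}$. Expanding bilinearly gives
$$\{z_1,1-z_1\}+2\{z_2,1-z_2\}-2\{z_3,1-z_3\}=2\{q,1-q\}-\{tq,1+tq\}-\{q/t,1+q/t\}.$$
The summands of (1) and (2) thus have the same differential. Both vanish as $q\to0$, so they are equal.

## 3. Proof of Theorem B

### 3.1 Preliminaries

Identify simple closed curves with primitive vectors of $\mathbb Z^2$ up to sign. A *basis* is a pair $(\alpha,\beta)$ with $\det(\alpha,\beta)=1$. Its *sector* $\langle\alpha,\beta\rangle$ is the set of primitive vectors $a\alpha+b\beta$ with $a,b>0$. Its *descendants* are obtained by repeatedly splitting $(\alpha,\beta)$ into $(\alpha,\alpha+\beta)$ and $(\alpha+\beta,\beta)$.

For a basis, abbreviate
$$x=x_\alpha,\quad y=x_\beta,\quad z=x_{\beta+\alpha},\quad z'=x_{\beta-\alpha},\quad\lambda=\lambda_\alpha,\quad m=\lambda_\beta.$$
With $\mu=2-t-t^{-1}$, the trace identities are $z+z'=xy$ and $zz'=x^2+y^2-\mu$. They give
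$$x_{\beta+n\alpha}=A\lambda^n+B\lambda^{-n},\qquad A=\frac{z-y/\lambda}{\lambda-1/\lambda},\qquad AB=\frac{x^2-\mu}{x^2-4}=\frac{(1+tq_\alpha)(1+q_\alpha/t)}{(1-q_\alpha)^2}.\tag{5}$$

We use two consequences of Bowditch's conditions from [TWZ, §3].

- *Fibonacci growth:* $|\lambda_\gamma|\ge e^{c|\gamma|}$ for some $c>0$.
- *A finite attracting subtree:* $|z|\ge|z'|$ for all but finitely many descendants of any given basis.

The first forces $AB\neq0$. So $g^\pm_\alpha$ is defined and $AB=e^{w_\alpha}$. It also shows that $g^\pm_\gamma$ and $w_\gamma$ decay exponentially in $|\gamma|$, and that $\ell_\gamma=O(|\gamma|)$. Thus all series in the theorem converge absolutely.

Call a function of bases *small* if, on the descendants of each fixed basis, it is $O(e^{-c(|\alpha|+|\beta|)})$ for some $c>0$. Examples are $q_\alpha q_\beta$ and the sum of any exponentially decaying function over $\langle\alpha,\beta\rangle$.

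**Lemma 1.** *Work in $\mathbb C$ modulo a discrete subgroup. Suppose $J$ is small, $\phi_\gamma$ decays exponentially, and*
$$J(\alpha,\beta)=J(\alpha,\alpha+\beta)+\phi_{\alpha+\beta}+J(\alpha+\beta,\beta).$$
*Then $J(\alpha,\beta)=\sum_{\gamma\in\langle\alpha,\beta\rangle}\phi_\gamma$.*

*Proof.* Split until every remaining basis $(\alpha',\beta')$ has $|\alpha'+\beta'|>R$. There are $O(R^2)$ remaining bases, each contributing $O(e^{-cR})$. Let $R\to\infty$. ∎

**Lemma 2.** *We have $z/(\lambda m)=1+\text{small}$ and $z'/(\lambda m)=q_\alpha+q_\beta+\text{small}$.*

*Proof.* These two numbers are the roots of
$$(Z-1-q_\alpha q_\beta)(Z-q_\alpha-q_\beta)=(\mu-4)q_\alpha q_\beta.$$
The zeros of the left side differ by $(1-q_\alpha)(1-q_\beta)$, which is bounded away from zero. So the roots have the stated forms in some order. Along descendants, $\limsup|q_\alpha+q_\beta|<1$. The inequality $|z|\ge|z'|$ therefore fixes the order. ∎

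### 3.2 Proof of (i)

**The lengths.** Define homomorphisms $\chi_\alpha^\pm:\mathbb Z^2\to\mathbb C^*$ by
$$\chi^\pm_\alpha(\alpha)=\lambda_\alpha,\qquad \chi_\alpha^\pm(\beta)=\lim_{n\to\infty}x_{\beta+n\alpha}\lambda_\alpha^{-n}\quad\text{when }\det(\alpha,\beta)=\pm1.$$
By (5), $\chi^+_\gamma(\delta)=\chi^-_\gamma(\delta)\,e^{w_\gamma\det(\gamma,\delta)}$.

Fix $\delta\in\mathbb Z^2$, and write $\delta=a\alpha+b\beta$ in a variable basis. Then $a,b=O(|\alpha|+|\beta|)$. With $A'=(z-x/m)/(m-1/m)$, Lemma 2 gives
$$\chi_\beta^-(\delta)/\chi_\alpha^+(\delta)=(A'/\lambda)^a(m/A)^b=1+\text{small}.$$
Lemma 1, applied to the logarithm modulo $2\pi i$, yields
$$\chi_\beta^-(\delta)=\chi^+_\alpha(\delta)\exp\sum_{\gamma\text{ strictly between }\alpha\text{ and }\beta}w_\gamma\det(\gamma,\delta).\tag{6}$$
Concatenating sectors extends (6) to any primitive $\beta$ reached from $\alpha$ by a counterclockwise turn of angle in $(0,\pi]$.

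Taking $\beta=\delta=-\alpha$ gives $\lambda_\alpha^2=e^{\ell_\alpha}$, as required.

We also need the signs $\varepsilon(\beta)=\lambda_\beta e^{-\ell_\beta/2}\in\{\pm1\}$. Fix $\alpha$ and take $\delta=\beta$ in (6). The exponent equals
$$\frac12\sum_{\det(\alpha,\gamma)>0}w_\gamma\big(|\det(\gamma,\beta)|+\det(\gamma,\beta)\big),$$
which is $\ell_\beta/2$ plus a linear function of $\beta$. So $\varepsilon$ agrees with a homomorphism on a half-plane. Being even and $\pm1$-valued, it agrees with it everywhere. Twisting $\rho$ by this sign character changes neither $t$ nor any $q_\gamma$. We may therefore assume
$$\lambda_\gamma=e^{\ell_\gamma/2}\quad\text{for all }\gamma.$$

**The boundary.** Put $G_\gamma=g^+_\gamma-g^-_\gamma$, and define
$$M(\alpha,\beta)=\sum_{\gamma\in\langle\alpha,\beta\rangle}G_\gamma,\qquad E(\alpha,\beta)=z+z'/t.$$
The trace identities, together with $(1-1/t)^2=-\mu/t$, give
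$$E(\alpha,\alpha+\beta)E(\alpha+\beta,\beta)=(z^2-\mu)E(\alpha,\beta),\qquad E(\alpha,\beta)E(\beta,-\alpha)=\frac{(x^2-\mu)(y^2-\mu)}t.$$
Set
$$N(\alpha,\beta)=\frac{E(\alpha,\beta)}{\lambda m(1+q_\alpha/t)(1+q_\beta/t)}.$$
The first relation says that $N(\alpha,\beta)=N(\alpha,\gamma)e^{-G_\gamma}N(\gamma,\beta)$ for $\gamma=\alpha+\beta$. By Lemma 2, $N=1+\text{small}$. So Lemma 1 gives $N=e^{-M}$.

Since $\nu=M(\alpha,\beta)+M(\beta,-\alpha)+G_\alpha+G_\beta$, the second relation now says that $e^{-\nu}=1/t$. This proves (i).

### 3.3 Two functional equations

On the curve $e^v=1+e^u$ in $\mathbb C^2$, define
$$\Lambda(u,v)=-F(v)-\tfrac12uv\in\mathbb C/4\pi^2\mathbb Z.$$
Then $d\Lambda=\frac12(v\,du-u\,dv)$, and $\Lambda=-L(-e^u)$ at real points. The curve is connected, being the universal abelian cover of $\mathbb C\setminus\{0,-1\}$. Differentiating, and evaluating at $(0,\log2)$, gives
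$$\Lambda(u,v)+\Lambda(-u,v-u)=\pi^2/6.\tag{7}$$

Real series of the following kind appear in [Br2, JLTT].

**Lemma 3.** *Let $\operatorname{Re}\ell>0$ and $c_++c_-=-\ell-2\log(1-e^{-\ell})$. Suppose $(h_n)_{n\in\mathbb Z}$ satisfies*
$$e^{h_n}=e^{c_++n\ell/2}+e^{c_--n\ell/2},\qquad h_n-|n|\ell/2\to c_\pm\quad(n\to\pm\infty).$$
*Put $v_n=h_{n+1}-2h_n+h_{n-1}$. Then $e^{v_n}=1+e^{-2h_n}$, and*
$$\sum_{n\in\mathbb Z}\Lambda(-2h_n,v_n)=\frac{\pi^2}3-R(\ell),\qquad R(\ell):=2\,\mathrm{Li}_2(e^{-\ell})-\ell\log(1-e^{-\ell}).$$

*Proof.* With $U_n=e^{h_n}$, the condition on $c_++c_-$ gives $U_{n-1}U_{n+1}-U_n^2=1$. This is the first claim.

The admissible pairs $(\ell,c_+)$ form the complement, in a convex domain, of the hypersurfaces $U_n=0$. These hypersurfaces are disjoint and locally finite. For a given pair, two choices of $(h_n)$ differ in finitely many places, by multiples of $2\pi i$. A small loop around $U_n=0$ changes $h_n$ alone, by $2\pi i$. So the space of all admissible data is connected.

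On this space the series converges locally uniformly, and
$$d\Lambda(-2h_n,v_n)=W_n-W_{n-1},\qquad W_n=h_n\,dh_{n+1}-h_{n+1}\,dh_n.$$
As $n\to\pm\infty$, we have $W_n\to\pm\frac12(c_\pm\,d\ell-\ell\,dc_\pm)$. The differential of the series is therefore
$$-\log(1-e^{-\ell})\,d\ell+\ell\,d\log(1-e^{-\ell})=-dR.$$

To find the constant, take real data with $U_n=\cosh(n\ell/2)/\sinh(\ell/2)$, and let $\ell\to0$. The series is $O(\sum U_n^{-3/2})=O(\sqrt\ell)$, while $R(\ell)\to\pi^2/3$. ∎

### 3.4 Proof of (ii)

**A dilogarithm for each basis.** Define
$$h(\alpha,\beta)=\tfrac12(\nu+\ell_\beta-\ell_\alpha)-M(\alpha,\beta)+g_\beta^--g_\alpha^+.\tag{8}$$
This is unchanged when both vectors change sign. Directly from the definition,
$$h(\beta,-\alpha)=-h(\alpha,\beta),\qquad h(\alpha,\alpha+\beta)+h(\alpha+\beta,\beta)=h(\alpha,\beta)+\nu/2.\tag{9}$$
From $N=e^{-M}$ we get $e^{h(\alpha,\beta)}=e^{\nu/2}E(\alpha,\beta)/(x^2-\mu)$.

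We check that $h_n=h(\alpha,\beta+n\alpha)$ satisfies Lemma 3 with $\ell=\ell_\alpha$.

- By (5), $e^{h_n}$ is a linear combination of $\lambda^n$ and $\lambda^{-n}$.
- $M(\alpha,\beta+n\alpha)$ tends to $0$ as $n\to+\infty$, and to $\nu-G_\alpha$ as $n\to-\infty$.
- By dominated convergence in the series defining $\ell$, the sequence $\ell_{\beta+n\alpha}-|n|\ell_\alpha$ has limits at both ends. Their sum is $2w_\alpha$, because every $\gamma\ne\alpha$ contributes opposite amounts to the two limits.

Hence the limits $c_\pm$ exist, and
$$c_++c_-=\nu+w_\alpha-\ell_\alpha-(\nu-G_\alpha)-2g_\alpha^+=-\ell_\alpha-2\log(1-q_\alpha).$$

Now put
$$u(\alpha,\beta)=-2h(\alpha,\beta),\qquad v(\alpha,\beta)=h(\alpha,\beta+\alpha)-2h(\alpha,\beta)+h(\alpha,\beta-\alpha),$$
and $K(\alpha,\beta)=\Lambda(u,v)$. Applying (9) to $(\alpha,\beta)$ and to $(\beta,-\alpha)$ shows that the pair attached to $(\beta,-\alpha)$ is $(-u,v-u)$. So (7) and Lemma 3 give
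$$K(\alpha,\beta)+K(\beta,-\alpha)=\frac{\pi^2}6,\qquad \sum_{n\in\mathbb Z}K(\alpha,\beta+n\alpha)=\frac{\pi^2}3-R(\ell_\alpha).\tag{10}$$

**The telescoping function.** Define
$$k^\pm_\gamma=\Lambda(\pm\nu-\ell_\gamma,\,g_\gamma^\pm),\qquad \phi_\gamma=R(\ell_\gamma)+k^+_\gamma+k_\gamma^-.$$
The summand in (ii) is $\phi_\gamma+\frac12\nu G_\gamma$. So we must prove that $\sum\phi_\gamma=\pi^2/2$ modulo $4\pi^2$. Put
$$J(\alpha,\beta)=\sum_{n\ge1}K(\alpha,\beta+n\alpha)+\sum_{n\ge1}K(\beta,-\alpha-n\beta)-k_\alpha^+-k_\beta^-.$$

For $\gamma=\alpha+\beta$, cancelling common terms gives
$$\begin{aligned}J(\alpha,\beta)-J(\alpha,\gamma)-J(\gamma,\beta)={}&K(\alpha,\gamma)+K(\gamma,-\alpha)+K(\gamma,\beta)+K(\beta,-\gamma)\\&-\sum_{n\in\mathbb Z}K(\gamma,\beta+n\gamma)+k_\gamma^++k_\gamma^-.\end{aligned}$$
By (10), this equals $\phi_\gamma$. In the same way, (10) gives
$$J(\alpha,\beta)+J(\beta,-\alpha)+\phi_\alpha+\phi_\beta=\frac{\pi^2}3+\frac{\pi^2}3-\frac{\pi^2}6=\frac{\pi^2}2.\tag{11}$$

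**$J$ is small.** The function $M$ is small, and so is
$$\ell_\alpha+\ell_\beta-\ell_{\alpha+\beta}=2\sum_{a\alpha+b\beta\in\langle\alpha,\beta\rangle}\min(a,b)\,w_{a\alpha+b\beta}.$$
Substituting in (8) and (9), we find, up to small errors,
$$\begin{aligned}(u,v)(\alpha,\alpha+\beta)&=(-\nu-\ell_\beta+2g_\alpha^+,\ g_\beta^-),\\ (u,v)(\beta,-\alpha-\beta)&=(\nu-\ell_\alpha+2g_\beta^-,\ g_\alpha^+).\end{aligned}$$
The product $g_\alpha^+g_\beta^-$ is small. Also $F'$ is bounded near the compact set consisting of $0$ and all the $g^\pm_\gamma$. Therefore $K(\alpha,\alpha+\beta)-k_\beta^-$ and $K(\beta,-\alpha-\beta)-k_\alpha^+$ are small.

For $n\ge2$, apply these two estimates to the descendants $(\alpha,\beta+(n-1)\alpha)$ and $(\alpha+(n-1)\beta,\beta)$ respectively. Since $k^\pm_\gamma$ decays exponentially, the terms of $J$ with $n\ge2$ have a small sum. Thus $J$ is small.

Lemma 1 now gives $J(\alpha,\beta)=\sum_{\gamma\in\langle\alpha,\beta\rangle}\phi_\gamma$, and (11) proves (ii). ∎

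### 3.5 Proof of the Corollary

Marked tori with cone angle $\theta\in[0,2\pi)$, where $\theta=0$ means a cusp, form a connected family. Their holonomies satisfy Bowditch's conditions [TWZ], with $t=e^{i\theta/2}$.

Use principal logarithms. Then
$$w_\gamma=\log\frac{x_\gamma^2-\mu}{x_\gamma^2-4}>0,$$
and $\ell_\gamma$ is the real length. For a fixed basis, $\ell_\gamma\ge i(\gamma,\alpha)w_\alpha+i(\gamma,\beta)w_\beta$. So all the series converge locally uniformly on the family.

By continuity, $\nu=i\theta/2$. The difference between the two sides of (ii) is continuous and lies in $4\pi^2\mathbb Z$. By (2), it vanishes at $\theta=0$. Hence it vanishes everywhere. ∎

## 4. Proof of Theorem C

Choose a positive slope $\theta_0$ with no saddle connections. Replacing $\varphi$ by its inverse if necessary, assume $\theta_1=\varphi(\theta_0)>\theta_0$. Put $I=[\theta_0,\theta_1]$. Each orbit in the theorem has exactly one representative with slope in $I$. Fix $o\in\mathbb H^3$.

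### 4.1 A primitive of the volume cocycle

Let $\tau:\mathbb H^3\to\mathbb R$ lift the fibration $M\to\mathbb R/\mathbb Z$, and let $\Phi\in G$ lift $\varphi$. By Poincaré duality, $M$ has a compactly supported closed 2-form $\omega$ with integral $1$ on the fiber. Let $\Omega(z_1,z_2,z_3)$ be the integral of its lift over the ideal triangle with these vertices.

**Lemma 4.** *There is an alternating $\Gamma$-invariant function $\Theta$ on triples in $\mathbb{CP}^1$, locally Hölder on distinct triples, such that*
$$V(z_0,z_1,z_2,z_3)=\sum_j(-1)^j\,\Theta(z_0,\dots,\widehat{z_j},\dots,z_3),\qquad \Theta\circ\Phi-\Theta=\pm\operatorname{Vol}(M)\,\Omega.$$

*Proof.* In a cusp with upper half-space coordinates $(x,y,h)$, the volume form has the primitive $-dx\wedge dy/(2h^2)$. Cut these primitives off and use $H^3_c(M)=\mathbb R$. We obtain
$$\mathrm{vol}=d\psi_0\pm\operatorname{Vol}(M)\,d\tau\wedge\omega$$
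on $M$, with $\psi_0$ and $\nabla\psi_0$ bounded. On $\mathbb H^3$, the form $\psi=\psi_0\pm\operatorname{Vol}(M)\,\tau\omega$ is then a $\Gamma$-invariant primitive of the volume form.

Remove an invariant family of disjoint cusp horoballs missing $o$ and the support of $\omega$. On the complement, $d\tau$ is bounded. A geodesic excursion of length $r$ through a horoball can be replaced by a horospherical path of length $2\sinh(r/2)$. Hence
$$|\psi|+|\nabla\psi|=O(e^{r/2})\quad\text{at distance }r\text{ from }o.$$

Define $\Theta$ by integrating $\psi$ over ideal triangles, with value $0$ on degenerate triples. For triples in a compact set of distinct triples, the area at distance between $r$ and $r+1$ from $o$ is $O(e^{-r})$. So the integral converges.

Two such triples at distance $\epsilon$ differ by an isometry $O(\epsilon)$-close to the identity. This isometry moves frames at distance $r$ by $O(\epsilon e^r)$. The two integrals therefore differ by
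$$O\Big(\sum_{r\ge0}e^{-r/2}\min(1,\epsilon e^r)\Big)=O(\sqrt\epsilon).$$

The first formula is Stokes' theorem, since truncating an ideal tetrahedron at distance $r$ creates caps of area $O(e^{-2r})$. The second follows from $\tau\circ\Phi=\tau\pm1$. ∎

### 4.2 Estimates for straight rays

Let $\mathcal V$ be a finite union of compact intervals of directions $(p,v)$ with slopes in $I$, meeting every $\Gamma$-orbit of such directions. Distances in $\mathbb{CP}^1$ are measured visually from $o$.

**Lemma 5.** *There are $C,\kappa>0$ such that the following hold for directions in $\mathcal V$.*

*(a) The triples $\big(f(p),f\xi_p^\pm(v),f\xi_p^\pm(v+\pi)\big)$, with independent signs, lie in a compact set of distinct triples. The same holds with $v-\pi$ in place of $v+\pi$.*

*(b) If $v<v'$ and no saddle connection of length at most $R$ leaves $p$ strictly between them, then $f\xi_p^+(v)$ and $f\xi^-_p(v')$ are within $Ce^{-\kappa R}$.*

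*(c) If $v$ is the direction of a saddle connection $pp'$ of length $R$, then both points $f\xi_p^\pm(v)$ are within $Ce^{-\kappa R}$ of $f(p')$.*

*Proof.* Fix a triangulation by saddle connections, and label its lifted triangles equivariantly by elements of $\Gamma$. A *straight path* will mean a limit of straight lines that miss $\hat\Sigma$ and have slopes in $I$, recorded with the sequence of triangles it crosses. Modulo $\Gamma$, straight paths with a marked triangle form a compact set. Each $\xi_p^\pm(v)$ is an end of such a path.

A straight path is a geodesic of $\hat S$. It subtends an angle of at most $\pi$ at each vertex, so the number of triangles it crosses is comparable to its length, up to an additive constant. The orbit map $\Gamma\to\hat S$ is Lipschitz. Hence the labels $(\gamma_n)$ along the path form a uniform quasigeodesic in $\Gamma$.

Both transverse measures grow linearly along the path. So neither of its ends is the end of a horizontal or vertical ray, or a peripheral fixed point. By (CT), each end is the only point in its fiber of $f$. The triples in (a) are therefore distinct. They form a compact set because both one-sided limits are included. This proves (a).

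Put $o_n=\gamma_no$. We claim that the Gromov products $(o_m|o_n)_{o_k}$, for $m\le k\le n$, are bounded by a uniform constant $Q$. Otherwise, translate so that $\gamma_k=1$ and pass to a limit. By the continuity in (CT), we obtain a straight path whose two distinct ends have the same image, a contradiction.

Since $\Gamma$ acts properly on $\mathbb H^3$, there is a uniform $n_0$ with $d(o_k,o_{k+n_0})\ge2Q+1$. Thus
$$d(o_m,o_{k+n_0})\ge d(o_m,o_k)+1\qquad(m\le k).$$
So $(o_n)$ is a uniform quasigeodesic in $\mathbb H^3$.

In (b), the two rays cross the same triangles up to length $R-O(1)$. Their endpoints lie in the shadow of a bounded ball at distance at least $\kappa R-O(1)$ from $o$. This proves (b).

In (c), let $o'$ be the orbit point of the last triangle along $pp'$. The points $f\xi_p^\pm(v)$ lie in the shadow of a bounded ball about $o'$. Now apply (a) to the reversed direction at $p'$, translated into $\mathcal V$. Seen from $o'$, the point $f(p')$ is uniformly separated from the end of the reversed ray. That ray passes within bounded distance of $o$. Hence $(o|f(p'))_{o'}$ is bounded, and $f(p')$ also lies in such a shadow. This proves (c). ∎

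Let $s$ have slope in $I$ and length $R$, and lift it to start in $\mathcal V$. Each tetrahedron in $\mathcal O(s)$ has three uniformly separated vertices: $p$, one of $a,b$, and one of $c,d$. Its fourth vertex $p'$ is within $Ce^{-\kappa R}$ of the last of these. Since $D(z)=O(|z|\log(1/|z|))$ near $0$, the term $\mathcal O(s)$ decays exponentially in $R$.

There are $O(R^2)$ saddle connections of length at most $R$ [M]. So the series converges absolutely.

### 4.3 Adding the jumps

We again omit $f$. For $\theta\in I$, put
$$B^\pm(\theta)=\sum_{(p,v)}\Theta\big(p,\xi_p^\pm(v),\xi_p^\pm(v+\pi)\big),$$
with the same sign throughout. The sum is over the finitely many $\Gamma$-orbits of directions of slope $\theta$.

To compute $B^+-B^-$, change one argument at a time, and reindex the change in the last argument by $v\mapsto v-\pi$. Regular directions contribute nothing. A saddle connection $s$ contributes, from its two ends,
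$$\begin{aligned}&\Theta(p,b,c)-\Theta(p,b,d)+\Theta(p,c,a)-\Theta(p,d,a)\\ +{}&\Theta(p',c,b)-\Theta(p',c,a)+\Theta(p',b,d)-\Theta(p',a,d).\end{aligned}$$
By Lemma 4 this equals $\mathcal O(s)$, because the faces containing both $p$ and $p'$ cancel. Hence
$$B^+(\theta)-B^-(\theta)=\sum_{\operatorname{slope}(s)=\theta}\mathcal O(s).$$
At $\theta_0$ and $\theta_1$ the two functions agree, and we write $B$.

Cut $I$ at the $O(R^2)$ slopes of saddle connections of length at most $R$. For consecutive cut points $\theta<\theta'$, Lemma 5(a,b) and Hölder continuity give $B^-(\theta')-B^+(\theta)=O(e^{-\kappa R/2})$. Adding and letting $R\to\infty$, we get
$$\sum_s\mathcal O(s)=B(\theta_1)-B(\theta_0).$$

The element $\Phi$ carries the triples at $\theta_0$ to those at $\theta_1$. So Lemma 4 gives
$$\sum_s\mathcal O(s)=\pm\operatorname{Vol}(M)\sum_{(p,v)\text{ of slope }\theta_0}\Omega\big(p,\xi_p(v),\xi_p(v+\pi)\big).\tag{12}$$

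### 4.4 The last sum equals one

For any triangulation of $S$ by saddle connections, the sum of $\Omega(p_1,p_2,p_3)$ over its oriented triangles is $1$. To see this, first place the unpunctured vertices equivariantly inside $\mathbb H^3$, keeping the punctures at their parabolic points. The straight triangles form a surface properly homotopic to the fiber, so $\omega$ has integral $1$ on it. Then let each unpunctured vertex $p$ tend to $f(p)$. The integrals converge because $\omega$ is bounded.

Since slope $\theta_0$ has no saddle connections, its separatrices are dense [MT]. Contract the flat metric in direction $\theta_0$, leaving the perpendicular direction unchanged. As the contraction increases, the maximum distance to $\Sigma$ tends to zero. So do the edge lengths of the Delaunay triangulations [MS].

Viewed in the original metric, these edges have perpendicular components tending to zero. Their slopes therefore tend to $\theta_0$, and their lengths tend to infinity.

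Each triangle eventually has exactly one angle close to $\pi$. At that vertex $p$, its sides are close to directions $v$ and $v+\pi$ of slope $\theta_0$. Distinct triangles give distinct pairs $(p,v)$, since their interiors are disjoint. The number of triangles and the number of pairs both equal the total cone angle divided by $\pi$. So this correspondence is a bijection.

By Lemma 5(b,c), the images of the vertices of each triangle converge to $\big(p,\xi_p(v),\xi_p(v+\pi)\big)$. Since $\Omega$ is continuous on distinct triples, the last sum in (12) is $1$. This proves the general formula.

Finally, suppose the fiber is a once-punctured torus. The computation in §2.4 gives $a/c=b/d=q=e^{-\ell_\gamma}$. It also gives $ac=bd$, since $g_1g_2^{-1}$ is parabolic. Thus $a/d=b/c=\pm q$. The plus sign would force $g_1=g_2$, so the sign is minus. This gives (3). ∎
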